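# Optimal simultaneous critical values at every sample size, without a null distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing $m$ hypotheses of zero mean from $n$ observations each, with $n$ fixed. The error distributions are unknown, may be skewed, and may differ between hypotheses. We determine the largest limiting proportion of discoveries that is compatible with control of the false discovery proportion, and we construct one procedure that attains it. Its error bound is non-asymptotic and requires only a moment of order greater than one. If the errors happen to share a shape up to scale, normal or not, then under a tail condition on the effects six observations per hypothesis give the power of the oracle that knows the shape and the prior. They also give a consistent estimate of the proportion of alternatives. The reason is a new identifiability theorem for infinite mixtures. For arbitrary errors with finite variance, normal-theory power is recovered as $n$ grows. The two-sample problem is also covered.

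## 1. Introduction

Large-scale experiments often measure many features on few subjects. A gene expression study may screen tens of thousands of genes on six or ten arrays. Let $R$ be the number of rejections, $V$ the number of false ones, $S=R-V$, and $\mathrm{FDP}=V/\max(R,1)$. Benjamini and Hochberg [3] proposed controlling $\mathrm{FDR}=E(\mathrm{FDP})$. A stronger requirement is that the tail probability $P(\mathrm{FDP}>\alpha)$ be small [9].

Standard procedures for both criteria need the null distribution of the test statistic. For a $t$-statistic computed from non-normal data, that distribution is unknown.

One line of work approximates it by letting $n\to\infty$. Fan, Hall and Yao [7] and Liu and Shao [16] studied how fast $m$ may then grow, and Zou et al. [22] used sample splitting to obtain approximate symmetry. Cao and Kosorok [4] derived critical values directly under a fourth moment condition. They also gave an estimate of the proportion $\pi_1$ of alternatives, which is consistent when all nonzero noncentralities diverge. They identified small samples and the estimation of $\pi_1$ as points needing further work.

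A second line keeps $n$ fixed and restricts the errors. Moderated $t$-tests [18] and their two-sample extensions [15] assume normality. The procedures of [1] and [11] assume symmetry or another group invariance.

This leaves a basic question: what can be discovered when $n$ is fixed and the errors are arbitrary? For one hypothesis the answer is nothing [2], because a rare outlier can move the mean to zero without appearing in the sample. With many hypotheses such outliers must appear somewhere, and the question has an exact answer.

Our contributions are as follows.

1. We find the optimal discovery rate for every $n$ and attain it with a procedure that has a finite-sample guarantee. No null distribution, symmetry or common error law is assumed (Theorems 2.1 and 2.2).
2. We show that this generality is asymptotically free for $n\ge6$ when the errors have a common shape (Theorems 2.3 and 2.4). The procedure is not told whether they do.
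3. We estimate the identified part of $\pi_1$ without any condition on signal strength (Theorem 2.5).
4. We show that normal-theory power is recovered for arbitrary errors as $n$ grows (Theorem 2.6).

Several ideas come from earlier work. The oracle benchmark is that of Sun and Cai [19]. Optimizing over priors in a confidence set is the localization method of Ignatiadis and Wager [13], where the likelihood is known. Replicates have been used to learn a common error law [14], to estimate means under nonparametric errors [12], and to estimate moments of a prior [20]. Theorem 2.3 extends results of Vandermeulen and Scott [21] from finite to infinite mixtures, and its proof adapts the flat extension idea of Curto and Fialkow [6]. Its normal case is related to the characterization of Smith [17].

Section 2 treats one sample and Section 3 treats two. Section 4 gives two examples and Section 5 discusses limitations. Most proofs are in the Appendix.

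## 2. One-sample tests

### 2.1. Basic framework

The model is
$$X_{ij}=\mu_i+\epsilon_{ij},\qquad 1\le j\le n,\quad 1\le i\le m.$$
Given distributions $P_1,\dots,P_m$, all entries are independent and $X_{ij}\sim P_i$. Here $P_i$ has mean $\mu_i$, and the $i$th null hypothesis is $\mu_i=0$. Let $X_i\in\mathbb R^n$ be the $i$th row and $m_1$ the number of alternatives. We write $\nu f$ for $\int f\,d\nu$ and put $a(x)=n^{-1}\sum_j|x_j|$.

Let $\mathcal P$ be the set of probability measures on $\mathbb R$, with the weak topology, and let $\mathcal P_0$ be the subset with mean zero. A *prior* is a Borel probability $\Pi$ on $\mathcal P$ with $\int P|x|\,d\Pi(P)<\infty$. The law of a row, and its null part, are
$$Q_\Pi=\int P^n\,d\Pi(P),\qquad N_\Pi=\int_{\mathcal P_0}P^n\,d\Pi(P).$$
The proportion of alternatives is $\pi_1=1-N_\Pi1$.

A *test* is a Borel function $\varphi:\mathbb R^n\to[0,1]$. It rejects hypothesis $i$ when $U_i<\varphi(X_i)$, where the $U_i$ are independent uniforms on $(0,1)$, independent of everything else. Let $R(\varphi)$ and $V(\varphi)$ be the resulting counts. Fix $\alpha\in(0,1)$. An oracle that knows $\Pi$ thresholds the local false discovery rate $dN_\Pi/dQ_\Pi$ and has discovery rate
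$$\beta_\Pi(\alpha)=\max\{Q_\Pi\varphi:\ N_\Pi\varphi\le\alpha Q_\Pi\varphi\}.$$

Under independent sampling from $\Pi$, the data reveal only $Q=Q_\Pi$. Define
$$I(Q)=\{\Pi':Q_{\Pi'}=Q\},\qquad v_Q(\varphi)=\sup_{\Pi'\in I(Q)}N_{\Pi'}\varphi,\qquad \beta_Q(\alpha)=\inf_{\Pi'\in I(Q)}\beta_{\Pi'}(\alpha).$$
Also let $\alpha_0(Q)=\inf\{v_Q(\varphi)/Q\varphi:Q\varphi>0\}$. This is the analogue of Chi's critical level [5], and it is the only level at which we do not prove attainability.

The first step is to show that $\beta_Q$ limits every procedure, including those that use all rows jointly.

**Theorem 2.1.** *Let the $P_i$ be i.i.d. from $\Pi$, and let $Q=Q_\Pi$. For every $\varepsilon>0$ there is $\Pi'\in I(Q)$ such that every sequence of possibly randomized procedures satisfies*
$$P_\Pi\{R/m\ge\beta_Q(\alpha)+\varepsilon\}\le P_{\Pi'}(\mathrm{FDP}>\alpha)+o(1).$$

**Remark 2.1.** A procedure that keeps $P(\mathrm{FDP}>\alpha)$ below $\gamma$ under every prior can therefore exceed the rate $\beta_Q(\alpha)$ with limiting probability at most $\gamma$. Assuming moment bounds on $X_{11}$ does not help, because all priors in $I(Q)$ give it the same law.

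### 2.2. Main results

Let $f_1,f_2,\dots$ enumerate the functions $\min\{1,\max(0,q)\}$, where $q$ is a polynomial on $\mathbb R^n$ with rational coefficients. Every continuous test is a locally uniform limit of these functions.

Fix a list $\varphi_1,\varphi_2,\dots$ of upper semicontinuous tests. Two lists are of particular interest:

- the *universal list*, $\varphi_k=f_k$;
- for $n\ge2$, the *$t$-list*, which enumerates $\tau_t(x)=1\{\sqrt n|\bar x|\ge t\,s(x)\}$ over rational $t\ge0$, where $s$ is the sample standard deviation.

Choose $\gamma\in(0,1)$ and $r>0$, and put $\eta=\{\log(3m/\gamma)/(2m)\}^{1/2}$. With $\hat Q$ the empirical distribution of the rows, let
$$\mathcal C_m=\Big\{\Pi':\ \max_{k\le m}|Q_{\Pi'}f_k-\hat Qf_k|<\eta,\quad Q_{\Pi'}a<\hat Qa+r\Big\},\qquad \bar N(\varphi)=\sup_{\Pi'\in\mathcal C_m}N_{\Pi'}\varphi .$$
Throughout, $\sup\emptyset=0$. The statistic $\bar N(\varphi)$ is measurable, being lower semicontinuous in $(\hat Qf_1,\dots,\hat Qf_m,\hat Qa)$.

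Call $\varphi_k$, $k\le m$, *certified* if
$$\bar N(\varphi_k)+\eta\le\alpha R(\varphi_k)/m. \tag{2.1}$$
The procedure applies a certified test with the most rejections, and rejects nothing if no test is certified. For the $t$-list, its critical value $\hat t$ is the smallest certified $t$.

**Theorem 2.2.**

(i) *Let $P_1,\dots,P_m$ be arbitrary, with $m^{-1}\sum_iP_i|x|^p\le K$ for some $p\in(1,2]$ and $K>0$. Put*
$$\delta=\exp\Big\{-\frac{mr}{2}\Big(\frac r{2K}\Big)^{1/(p-1)}\Big\}.$$
*With probability at least $1-\gamma-\delta$, we have $V(\varphi_k)\le m\{\bar N(\varphi_k)+\eta\}$ for all $k\le m$. Consequently,*
$$P(\mathrm{FDP}>\alpha)\le\gamma+\delta,\qquad \mathrm{FDR}\le\alpha+\gamma+\delta .$$

(ii) *Let $(P_i)$ be stationary and ergodic with marginal prior $\Pi$, and let $Q=Q_\Pi$. Suppose $r\to0$ and $\log(1/\gamma)=o(m)$. Then, for every upper semicontinuous test $\varphi$, $\limsup_m\bar N(\varphi)\le v_Q(\varphi)$ a.s. For the universal list and $\alpha\ne\alpha_0(Q)$,*
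$$\liminf_{m\to\infty}R/m\ge\beta_Q(\alpha)\qquad\text{a.s.}$$

**Remark 2.2.** From now on we take $\gamma=1/m$ and $r=1/\log m$, so the procedure uses neither $p$ nor $K$. Then $\gamma+\delta\to0$ uniformly over $K\le m^c$, for any $c<p-1$. Part (i) also holds conditionally on random $P_i$, whatever their dependence.

We will use the following condition, which includes the hidden Markov settings of [4].

**Condition A.** The sequence $(P_i)$ is stationary and ergodic with marginal $\Pi$, and $\int P|x|^p\,d\Pi<\infty$ for some $p>1$.

Under Condition A, $P(\mathrm{FDP}>\alpha)\to0$. If the $P_i$ are also independent, Theorems 2.1 and 2.2 together show that the universal list gives $R/m\to\beta_Q(\alpha)$ in probability for $\alpha\neq\alpha_0(Q)$. Thus $\beta_Q$ is the exact optimal rate.

We next ask when this rate equals that of the oracle. Say that $\Pi$ is *determined* if $I(Q_\Pi)=\{\Pi\}$. Say that $\Pi$ is *complete of order $d$* if the only $w\in L^2(\Pi)$ for which the signed measure $\int w(P)P^d\,d\Pi(P)$ vanishes is $w=0$. Completeness concerns only the true prior, whereas determinedness excludes every competing prior.

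**Theorem 2.3.** *A prior that is complete of order $d$ is determined whenever $n\ge2d+2$. For every $d$, this can fail when $n=2d+1$.*

A prior with $k$ atoms is complete of order $k-1$, and of order $1$ if the atoms are linearly independent. So Theorem 2.3 contains the corresponding two results of [21]. It also applies to continuous priors.

**Theorem 2.4.** *Let $F$ be a nondegenerate distribution with mean zero. Suppose that under $\Pi$, $P$ is the law of $\mu+\sigma\epsilon$, where $\epsilon\sim F$ and $(\mu,\sigma)$ has a joint law $G$ on $\mathbb R\times(0,\infty)$. Assume that $F$ is normal, or that $\int e^{c|\mu|}dG<\infty$ for some $c>0$.*

*Then $\Pi$ is complete of order $2$, and hence is determined for $n\ge6$. If $\sigma$ is constant, then $n\ge4$ suffices.*

No density, symmetry or variance is required of $F$, and $\mu$ and $\sigma$ may be dependent.

**Corollary 2.1.** *Assume Condition A and that $\Pi$ is determined. Let $Q=Q_\Pi$.*

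(i) *For the universal list and $\alpha\ne\alpha_0(Q)$, the procedure attains the oracle's rates of discoveries and of true discoveries:*
$$R/m\ge\beta_\Pi(\alpha)-o_P(1),\qquad S/m\ge\max\{(Q-N_\Pi)\varphi:N_\Pi\varphi\le\alpha Q\varphi\}-o_P(1).$$

(ii) *Suppose that, under $Q$, $s>0$ a.s. and the $t$-statistic has a continuous law. Put $D(t)=N_\Pi\tau_t-\alpha Q\tau_t$. Suppose $D>0$ on $[0,t^*)$, and $D$ takes negative values in every interval $(t^*,t^*+\varepsilon)$. Then $\hat t\to t^*$ in probability.*

**Remark 2.3.** The number $t^*$ is the ideal critical value of [4], Theorem 2.1(ii), which is defined through the unknown null and alternative laws of the $t$-statistic. Here it is estimated consistently with $n$ fixed.

### 2.3. Estimating $\pi_1$

Define $\hat\pi_1=1-\bar N(1)$.

**Theorem 2.5.** *Under the conditions of Theorem 2.2(i), $P(\hat\pi_1\le m_1/m)\ge1-\gamma-\delta$. Under Condition A, $\hat\pi_1\to\pi_1$ in probability if $\Pi$ is determined. If Condition A holds with independent $P_i$, then in all cases $\hat\pi_1\to1-v_Q(1)$ in probability. No lower confidence bound whose coverage tends to one under all such priors has a larger limit.*

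**Proof.** The proof of Theorem 2.2(i) shows that $m^{-1}\sum_i\delta_{P_i}\in\mathcal C_m$ with probability at least $1-\gamma-\delta$. This gives the first claim.

Theorem 2.2(ii) gives $\liminf\hat\pi_1\ge1-v_Q(1)$ a.s. Since $m_1/m\to\pi_1$, the second claim follows.

Under independent sampling, the data have the same law for every $\Pi'\in I(Q)$. Any lower bound with coverage tending to one, including $\hat\pi_1$, is therefore at most $1-N_{\Pi'}1+o_P(1)$. Taking the infimum over $\Pi'$ completes the proof. $\square$

### 2.4. Stability and large samples

A common shape is an idealization. The next theorem shows that small departures from it cost little power, and that arbitrary departures cost nothing relative to normal theory when $n$ is large.

Let $(\theta,\sigma,F)$ be random, with $\sigma>0$ and $E(|\theta|+\sigma)<\infty$, where $F$ has mean zero and variance one. Let $Q_n$ be the law of a row whose entries, given $(\theta,\sigma,F)$, are independent copies of $\theta/\sqrt n+\sigma\epsilon$ with $\epsilon\sim F$. Put $W=(\theta+\sigma Z,\sigma)$, where $Z$ is an independent standard normal. The discovery rate of the normal oracle with known variances and known prior is
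$$\beta^{\mathrm N}(\alpha)=\sup\{E\psi(W):\ E[\psi(W);\theta=0]<\alpha E\psi(W)\},$$
where $\psi$ ranges over continuous $[0,1]$-valued functions.

**Theorem 2.6.**

(i) *Fix $n$. If $Q_{\Pi_k}\to Q=Q_\Pi$ weakly, $Q_{\Pi_k}a\to Qa$ and $\alpha\ne\alpha_0(Q)$, then $\liminf_k\beta_{Q_{\Pi_k}}(\alpha)\ge\beta_Q(\alpha)$.*

(ii) *For every $\alpha$, $\liminf_{n\to\infty}\beta_{Q_n}(\alpha)\ge\beta^{\mathrm N}(\alpha)$.*

## 3. Two-sample tests

Now row $i$ consists of independent samples of sizes $n_1$ and $n_2$ from $P_i$ and $P_i'$. The null hypothesis is that the two means are equal, while the variances and shapes may differ. This is the nonparametric Behrens–Fisher problem.

A prior is now a law on $\mathcal P\times\mathcal P$. We replace $P^n$ by $P^{n_1}\otimes(P')^{n_2}$ and put $n=n_1+n_2$. The constant $K$ bounds the average $p$th absolute moment of all entries, and the $t$-list uses the two-sample statistic.

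**Theorem 3.1.** *With these changes, Theorems 2.1, 2.2 and 2.5 and Corollary 2.1 remain valid. If the two marginals of $\Pi$ are complete of orders $d_1$ and $d_2$, and $n_l\ge2d_l+2$ for $l=1,2$, then $\Pi$ is determined.*

In particular, six observations per group give oracle power when each group satisfies the conditions of Theorem 2.4. The two groups may have different shapes.

## 4. Examples

### 4.1. A closed-form bound from three observations

Let $n\ge3$ and $Qx_1^2<\infty$. Write $y$ for the mean of $x_1,\dots,x_{n-2}$. For $h>0$, put
$$\varphi(x)=1\{|y|\ge h\},\qquad g(x)=\varphi(x)\Big(1-\frac{x_{n-1}}y\Big)\Big(1-\frac{x_n}y\Big).$$
If $P$ has mean $\mu$, integrating out the last two coordinates gives
$$P^ng=P^n\{\varphi\cdot(1-\mu/y)^2\}.$$
This equals $P^n\varphi$ when $\mu=0$, and it is always nonnegative. Hence $v_Q(\varphi)\le Qg$.

The statistic $\sum_ig(X_i)$ is therefore a conservative estimate of $V(\varphi)$ for all error laws with finite variance. Its bias is the expected sum of the squared relative errors $(1-\mu_i/y_i)^2$ over the true discoveries.

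### 4.2. The oracle is not always attainable

Let $P_\mu$ be the law on $\{-1,1\}$ with mean $\mu$. Fix an even $j_0\in\{0,\dots,2d+2\}$, and put
$$\mu_j=\frac{j-j_0}{2d+2},\qquad w_j=2^{-2d-1}\binom{2d+2}{j},\qquad 0\le j\le 2d+2.$$
Let $\Pi$ put mass $w_j$ on $P_{\mu_j}$ for odd $j$, and let $\Pi'$ do the same for even $j$.

A difference of order $2d+2$ annihilates polynomials of lower degree, and $P_\mu^n$ is a polynomial of degree $n$ in $\mu$. Thus $Q_\Pi=Q_{\Pi'}$ for $n\le2d+1$. The prior $\Pi$ has $d+1$ atoms, so it is complete of order $d$ by polynomial interpolation.

There are no nulls under $\Pi$, while the null proportion under $\Pi'$ is $w_{j_0}$. Hence $\beta_Q(\alpha)<1=\beta_\Pi(\alpha)$ for $\alpha<w_{j_0}$. For example, with $d=j_0=2$, five observations cannot distinguish a null proportion of $0$ from one of $15/32$, although six determine $\Pi$.

## 5. Concluding remarks and discussion

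At a fixed sample size, the cost of not knowing the errors is exactly the gap between $\beta_\Pi$ and $\beta_Q$. The gap can be positive for every $n$, but it vanishes for common-shape errors from $n=6$ on.

Several limitations remain. First, the optimal procedure involves an infinite-dimensional linear program and crude concentration bounds. We give neither an efficient algorithm nor a rate of convergence, and we report no simulations. Second, the rows are conditionally independent, as in [4], and optimality is proved for independently sampled $P_i$. Third, the power results concern a fixed prior and say nothing when $\pi_1\to0$. Finally, we do not know whether four or five observations suffice for normal errors with unequal variances.

## Appendix: Proofs of main results

The main tools are weak compactness, a minimax theorem and Hoeffding's inequality [10].

### A.1. Preliminary lemmas

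**Lemma A.1.** *Let $\Pi_k$ be priors such that $Q_k=Q_{\Pi_k}\to Q$ weakly and $\limsup_kQ_ka\le Qa<\infty$. Then $\limsup_kN_{\Pi_k}\varphi\le v_Q(\varphi)$ for every upper semicontinuous test $\varphi$.*

**Proof.** Pass to a subsequence that attains the upper limit. The sets $\{P:P|x|\le M\}$ are weakly compact, so $(\Pi_k)$ is tight by Markov's inequality. Let $\Pi_k^0$ be the restriction of $\Pi_k$ to $\mathcal P_0$. Along a further subsequence, $\Pi_k\to\Pi$ and $\Pi_k^0\to\Pi^0$ weakly, with $\Pi^0\le\Pi$. For bounded continuous $f$, the map $P\mapsto P^nf$ is continuous. Hence
$$Q_\Pi=Q,\qquad N_{\Pi_k}\to\int P^n\,d\Pi^0\quad\text{weakly}.$$

We show that $\Pi^0$ is carried by $\mathcal P_0$. Fatou's lemma and the hypothesis give $Q_k|x_1|\to Q|x_1|$. It follows that $Q_k(|x_1|-b)_+\to Q(|x_1|-b)_+$ for each $b>0$. Let $h_b(x)=\max\{-b,\min(x,b)\}$. Every $P\in\mathcal P_0$ satisfies $|Ph_b|\le P(|x|-b)_+$, so
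$$\int|Ph_b|\,d\Pi^0=\lim_k\int|Ph_b|\,d\Pi_k^0\le Q(|x_1|-b)_+ .$$
As $b\to\infty$, the right side tends to zero, and $Ph_b$ tends to the mean of $P$ for $\Pi$-almost every $P$. By Fatou's lemma, that mean is zero $\Pi^0$-almost everywhere.

Therefore $\int P^n\,d\Pi^0\le N_\Pi$. The portmanteau theorem gives $\limsup_kN_{\Pi_k}\varphi\le N_\Pi\varphi\le v_Q(\varphi)$. $\square$

For $\Pi\in I(Q)$, let $\ell_\Pi=dN_\Pi/dQ\in[0,1]$, and let $\lambda_\Pi$ be its quantile function under $Q$. The Neyman–Pearson lemma gives
$$L_\Pi(b):=\min\{N_\Pi\varphi:Q\varphi=b\}=\int_0^b\lambda_\Pi(u)\,du,\qquad 0\le b\le1. \tag{A.1}$$
This function is continuous and convex, and $L_\Pi(b)\le\alpha b$ if and only if $b\le\beta_\Pi(\alpha)$.

**Lemma A.2.** *If $v_Q(\varphi)\le\alpha Q\varphi$, then $Q\varphi\le\beta_Q(\alpha)$. If $\alpha\ne\alpha_0(Q)$, then*
$$\beta_Q(\alpha)=\sup\{Qf_k:\ v_Q(f_k)<\alpha Qf_k\}.$$

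**Proof.** The first claim is immediate from the definitions.

We use Fan's minimax theorem [8] in the following form. Suppose a function on a product of two convex sets is affine in each variable and continuous in the first, and the first set is compact. Then the minimum over the first variable and the supremum over the second can be interchanged.

The tests with $Q\varphi=b$ form a weak\* compact convex subset of $L^\infty(Q)$. The set $I(Q)$ is convex, and $N_\Pi\varphi=Q(\ell_\Pi\varphi)$ is weak\* continuous in $\varphi$. Hence
$$L(b):=\sup_{\Pi\in I(Q)}L_\Pi(b)=\min_{Q\varphi=b}v_Q(\varphi).$$
The function $L$ is convex, $L(0)=0$, and $\inf_{b>0}L(b)/b=\alpha_0(Q)$. Moreover, $L(b)\le\alpha b$ if and only if $b\le\beta_Q(\alpha)$.

If $\alpha<\alpha_0(Q)$, both sides of the claimed identity are zero. If $\alpha>\alpha_0(Q)$, then $L(b_0)<\alpha b_0$ for some $b_0>0$. Convexity then gives $L(b)<\alpha b$ for all $0<b<\beta_Q(\alpha)$. So for each such $b$ there is a test with $Q\varphi=b$ and $v_Q(\varphi)<\alpha b$.

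Since $N_\Pi\le Q$, we have $|v_Q(\varphi)-v_Q(f)|\le Q|\varphi-f|$. The $f_k$ are dense among tests in $L^1(Q)$, and the identity follows. $\square$

**Lemma A.3.** *Let $\chi$ be the characteristic function of a nondegenerate law with finite mean. If a finite signed measure $\rho$ on $(0,\infty)$ satisfies $\int|\chi(\sigma s)|^2\rho(d\sigma)=0$ for all real $s$, then $\rho=0$.*

**Proof.** Let $\Delta$ be the difference of two independent draws from the law. Its characteristic function is $|\chi|^2$, so the $\rho$-mixture of the laws of $\sigma\Delta$ is the zero measure. Integrating $|x|^{\mathrm iy}1\{x\ne0\}$ against it gives
$$M(\mathrm iy)\int\sigma^{\mathrm iy}\rho(d\sigma)=0,\qquad\text{where } M(z)=E[|\Delta|^z;\Delta\ne0].$$
The function $M$ is continuous on $0\le\operatorname{Re}z\le1$ and holomorphic in the interior, and $M(0)>0$. By Schwarz reflection and the identity theorem, it cannot vanish on an interval of the imaginary axis.

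Thus $\int\sigma^{\mathrm iy}\rho(d\sigma)=0$ for a dense set of $y$, and by continuity for all $y$. Fourier uniqueness in the variable $\log\sigma$ gives $\rho=0$. $\square$

### A.2. Proof of Theorem 2.1

Put $b=\beta_Q(\alpha)+\varepsilon$. We may assume $b\le1$. Choose $\Pi'\in I(Q)$ with $\beta_{\Pi'}(\alpha)<b$, and write $\ell=\ell_{\Pi'}$ and $\lambda=\lambda_{\Pi'}(b)$. By (A.1),
$$\lambda b-Q(\lambda-\ell)_+=L_{\Pi'}(b)>\alpha b .$$
In particular, $\lambda>\alpha$.

Work under $\Pi'$, and let $\xi_i\in\{0,1\}$ indicate rejection of hypothesis $i$. Given the data and any external randomization, the null indicators are independent Bernoulli variables with means $\ell(X_i)$. Chebyshev's inequality gives $V=\sum_i\xi_i\ell(X_i)+o_P(m)$.

Also, $\xi_i\ell(X_i)\ge\lambda\xi_i-(\lambda-\ell(X_i))_+$. By the law of large numbers, on the event $\{R\ge bm\}$,
$$\frac{V-\alpha R}m\ge(\lambda-\alpha)\frac Rm-Q(\lambda-\ell)_+-o_P(1)\ge L_{\Pi'}(b)-\alpha b-o_P(1).$$
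Hence $P_{\Pi'}(R\ge bm,\ \mathrm{FDP}\le\alpha)\to0$. Since $R$ has the same law under $\Pi$ and $\Pi'$, the theorem follows. $\square$

### A.3. Proof of Theorem 2.2

(i) Let $\Pi_m=m^{-1}\sum_i\delta_{P_i}$. Then $E\hat Qf=Q_{\Pi_m}f$ and $EV(\varphi)/m=N_{\Pi_m}\varphi$.

Hoeffding's inequality bounds by $e^{-2m\eta^2}$ the probability that an average of $m$ independent $[0,1]$-valued variables exceeds its mean by at least $\eta$. We apply it $3m$ times. Outside an event of probability at most $3me^{-2m\eta^2}=\gamma$,
$$|\hat Qf_k-Q_{\Pi_m}f_k|<\eta\quad\text{and}\quad V(\varphi_k)/m<N_{\Pi_m}\varphi_k+\eta\qquad\text{for all }k\le m .$$

Next put $Y_i=a(X_i)\ge0$. Jensen's inequality gives $\sum_iEY_i^p\le mK$. For $y\ge0$ and $1<p\le2$ we have $e^{-y}\le1-y+y^p$. Therefore, for $u>0$,
$$P\{Q_{\Pi_m}a\ge\hat Qa+r\}\le\exp(-umr+u^pmK).$$
The choice $u=\{r/(2K)\}^{1/(p-1)}$ makes the right side equal to $\delta$.

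Outside these two events, $\Pi_m\in\mathcal C_m$, and so $N_{\Pi_m}\varphi_k\le\bar N(\varphi_k)$ for all $k$. This proves the simultaneous bound. By (2.1), every certified test then has $V\le\alpha R$. The FDR bound follows because $\mathrm{FDP}\le1$.

(ii) The sequence $(P_i,X_i,U_i)$ is stationary and ergodic, since it is obtained from $(P_i)$ by adding i.i.d. noise. Almost surely, therefore,
$$\hat Qa\to Qa,\qquad \hat Qf_k\to Qf_k,\qquad R(\varphi_k)/m\to Q\varphi_k\qquad\text{for all }k.$$
Fix such a sample point. Whenever $\mathcal C_m$ is nonempty, choose $\Pi_m'\in\mathcal C_m$ with $N_{\Pi_m'}\varphi\ge\bar N(\varphi)-1/m$.

Since $\eta\to0$ and $r\to0$, we have $Q_{\Pi_m'}f_k\to Qf_k$ for each $k$, and $\limsup Q_{\Pi_m'}a\le Qa$. The second fact gives tightness, and the first identifies the weak limit as $Q$. Lemma A.1 now yields $\limsup\bar N(\varphi)\le v_Q(\varphi)$.

Consequently, every $\varphi_k$ with $v_Q(\varphi_k)<\alpha Q\varphi_k$ is eventually certified, and then $\liminf R/m\ge Q\varphi_k$. For the universal list, Lemma A.2 completes the proof. $\square$

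### A.4. Proof of Theorem 2.3

Let $\mathcal F_j$ be the linear space of functions $P\mapsto P^jg$, with $g$ bounded and Borel on $\mathbb R^j$. These functions are bounded, $\mathcal F_j\subset\mathcal F_{j+1}$, and $\mathcal F_j\mathcal F_k\subset\mathcal F_{j+k}$. Completeness of order $d$ says exactly that $\mathcal F_d$ is dense in $L^2(\Pi)$.

Let $\Pi'\in I(Q_\Pi)$. The two priors give the same integral to every function in $\mathcal F_n$. If $A\in\mathcal F_{d+1}$, then $A^2\in\mathcal F_{2d+2}\subset\mathcal F_n$, so
$$\|A\|_{L^2(\Pi)}=\|A\|_{L^2(\Pi')}.$$
By density, the identity map on $\mathcal F_{d+1}$ extends to a linear isometry $J:L^2(\Pi)\to L^2(\Pi')$.

Fix $B\in\mathcal F_1$. For $A\in\mathcal F_d$, the product $BA$ lies in $\mathcal F_{d+1}$, and hence
$$J(BA)=BA=B\,J(A).$$
Multiplication by $B$ is bounded on both Hilbert spaces, and $\mathcal F_d$ is dense. Thus $J(BA)=B\,J(A)$ for all $A\in L^2(\Pi)$.

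Starting from $J1=1$, induction gives $J(B_1\cdots B_k)=B_1\cdots B_k$ for all $k$ and all $B_1,\dots,B_k\in\mathcal F_1$. Since $J$ preserves inner products with $1$,
$$\int B_1\cdots B_k\,d\Pi'=\int B_1\cdots B_k\,d\Pi .$$
These products form a multiplicative class that generates the Borel $\sigma$-field of $\mathcal P$. The monotone class theorem gives $\Pi'=\Pi$.

Section 4.2 proves the assertion about $n=2d+1$. $\square$

### A.5. Proof of Theorem 2.4

Suppose $w\in L^2(\Pi)$ and $\int wP^2\,d\Pi=0$. Regard $w$ as a function of $(\mu,\sigma)$ and put $\nu=wG$. For real $u$, define a complex measure on $(0,\infty)$ by
$$\nu_u(B)=\int e^{\mathrm iu\mu}1\{\sigma\in B\}\,d\nu .$$
By Fourier uniqueness, it suffices to show that $\nu_u=0$ for every $u$.

Let $\chi$ be the characteristic function of $F$. Evaluating the Fourier transform of $\int wP^2\,d\Pi$ at $(s,u-s)$ gives
$$\int\chi(\sigma s)\,\chi(\sigma(u-s))\,\nu_u(d\sigma)=0\qquad\text{for all }s,u. \tag{A.2}$$

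Suppose first that $F$ is normal, which we may take to be standard. Then (A.2) says that $\int e^{-\sigma^2y/2}\nu_u(d\sigma)=0$ for all $y\ge u^2/2$. Uniqueness of Laplace transforms gives $\nu_u=0$.

Now assume the exponential moment condition. By the Cauchy–Schwarz inequality, $\int e^{c|\mu|/2}d|\nu|<\infty$. Put $\rho_k(B)=\int\mu^k1\{\sigma\in B\}\,d\nu$. For $|u|<c/2$,
$$\nu_u=\sum_{k\ge0}\frac{(\mathrm iu)^k}{k!}\rho_k ,$$
with convergence in total variation.

Suppose some $\rho_k$ is nonzero, and take the smallest such $k$. Then $k!\,\nu_u/(\mathrm iu)^k\to\rho_k$ in total variation as $u\to0$. Divide (A.2) by $(\mathrm iu)^k$ and let $u\to0$. Since $\chi$ is bounded and continuous,
$$\int|\chi(\sigma s)|^2\rho_k(d\sigma)=0\qquad\text{for all }s .$$
Lemma A.3 gives $\rho_k=0$, a contradiction.

Thus $\nu_u=0$ for small $u$. For each $B$, the function $u\mapsto\nu_u(B)$ is analytic in a strip around the real axis, so it vanishes identically. This proves completeness of order $2$.

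Finally, let $\sigma$ be constant and suppose $\int wP\,d\Pi=0$. Then $\chi(\sigma u)\int e^{\mathrm iu\mu}d\nu=0$ for all $u$. In the normal case $\chi$ has no zeros. In the other case the integral vanishes near $u=0$ and is analytic in a strip. Either way $\nu=0$, so $\Pi$ is complete of order $1$. Theorem 2.3 gives both conclusions. $\square$

### A.6. Proof of Corollary 2.1

Here $v_Q(\varphi)=N_\Pi\varphi$ and $\beta_Q=\beta_\Pi$. Write $\beta=\beta_\Pi(\alpha)$.

(i) The first inequality is Theorem 2.2(ii). By (A.1), $b-L_\Pi(b)$ is nondecreasing, so the maximum in the second inequality equals $\beta-L_\Pi(\beta)$.

If $\beta<1$, continuity gives $L_\Pi(\beta)=\alpha\beta$. The claim then follows because $S\ge(1-\alpha)R$ with probability tending to one. If $\beta=1$, then $R/m\to1$, and so $S/m\to\pi_1=1-L_\Pi(1)$.

(ii) The function $D$ is continuous, so there is a rational $t<t^*+\varepsilon$ with $D(t)<0$. By the proof of Theorem 2.2(ii), this $t$ is eventually certified. Hence $\limsup\hat t\le t^*$ a.s.

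The ergodic theorem, together with monotonicity in $t$ and continuity of the limits, gives
$$\sup_t\big|\{V(\tau_t)-\alpha R(\tau_t)\}/m-D(t)\big|\to0\qquad\text{a.s.}$$
On $[0,t^*-\varepsilon]$, the function $D$ is bounded below by a positive constant. For large $m$, the event $\hat t\le t^*-\varepsilon$ therefore forces $\mathrm{FDP}>\alpha$, whose probability tends to zero. $\square$

### A.7. Proof of Theorem 2.6

(i) Let $f$ be a continuous test with $v_Q(f)<\alpha Qf$. Apply Lemma A.1 to priors in $I(Q_{\Pi_k})$ that nearly attain $v_{Q_{\Pi_k}}(f)$. This gives $\limsup_kv_{Q_{\Pi_k}}(f)\le v_Q(f)$.

Since $Q_{\Pi_k}f\to Qf$, the first part of Lemma A.2 yields $\liminf_k\beta_{Q_{\Pi_k}}(\alpha)\ge Qf$. The second part of that lemma finishes the proof.

(ii) Fix a continuous $\psi$ with $E[\psi(W);\theta=0]<\alpha E\psi(W)$, and fix $\varepsilon>0$. For $l\ge6$, let $\Pi^{(l)}$ be the law of the random distribution $N(\theta/\sqrt l,\sigma^2)$. Let $Q^{(l)}$ and $N^{(l)}$ be its row law and null part for samples of size $l$. Put $\varphi(y)=\psi(\sqrt l\,\bar y,s(y))$ on $\mathbb R^l$.

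Given $(\theta,\sigma)$, the variable $\sqrt l\,\bar y$ has law $N(\theta,\sigma^2)$, and $s(y)\to\sigma$ in probability as $l\to\infty$. We may therefore fix $l$ so large that
$$N^{(l)}\varphi<\alpha Q^{(l)}\varphi,\qquad Q^{(l)}\varphi>E\psi(W)-\varepsilon .$$
By Theorem 2.4, $v_{Q^{(l)}}(\varphi)=N^{(l)}\varphi$.

Take $l$ disjoint blocks of length $b=\lfloor n/l\rfloor$ from a row, and divide each block sum by $\sqrt b$. Let $\tilde Q_n$ be the law of the resulting vector, and let $\varphi_n$ be $\varphi$ applied to it.

The conditional central limit theorem gives $\tilde Q_n\to Q^{(l)}$ weakly. Given $(\theta,\sigma,F)$, the normalized sums are bounded in $L^2$, with first absolute moment at most $|\theta|+\sigma$. Uniform integrability and dominated convergence then give $\tilde Q_na\to Q^{(l)}a$.

Passing to normalized block sums maps every prior in $I(Q_n)$ to a prior in $I(\tilde Q_n)$, and it maps mean-zero laws to mean-zero laws. By Lemma A.1,
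$$\limsup_nv_{Q_n}(\varphi_n)\le\limsup_nv_{\tilde Q_n}(\varphi)\le N^{(l)}\varphi,\qquad Q_n\varphi_n\to Q^{(l)}\varphi .$$
Lemma A.2 now gives $\liminf_n\beta_{Q_n}(\alpha)\ge E\psi(W)-\varepsilon$, as required. $\square$

### A.8. Proof of Theorem 3.1

Among the proofs being transferred, only that of Lemma A.1 uses the form of the null hypothesis. In that proof, Fatou's lemma and the convergence of $Q_ka$ show that the first absolute moment converges in each group separately. For a pair with equal means,
$$|Ph_b-P'h_b|\le P(|x|-b)_++P'(|x|-b)_+ .$$
With this bound the rest of the argument is unchanged.

For the last assertion, let $\Pi'\in I(Q_\Pi)$. By Theorem 2.3, $\Pi'$ and $\Pi$ have the same two marginals. They also give the same integral to $A(P)B(P')$ for all $A\in\mathcal F_{d_1}$ and $B\in\mathcal F_{d_2}$.

By completeness, these two spaces are dense in the $L^2$ spaces of the respective marginals. The Cauchy–Schwarz inequality extends the equality to all square integrable $A$ and $B$, and in particular to indicators. Hence $\Pi'=\Pi$. $\square$
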